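# Conjugacy and acyclicity for loop reductive group schemes, without buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the conjugacy theorem of Chernousov, Gille and Pianzola for loop reductive group schemes over Laurent polynomial rings, and of their classification of toral torsors. Bruhat–Tits theory and the density theorems are replaced by one observation: in the Lie algebra of the anisotropic kernel, the valuation of an element is the least valuation of its eigenvalues.

## 1. Introduction

Let $k$ be a field of characteristic $0$, and put
$$R=k[t_1^{\pm1},\dots,t_n^{\pm1}],\qquad F=k((t_1))\cdots((t_n)).$$
Reductive groups have connected fibres. A reductive $R$-group $\mathcal G$ is *loop reductive* if it is the twist of a split reductive group $\mathbf H$ by a continuous cocycle $\pi_1(R)\to\operatorname{Aut}(\mathbf H)(\bar k)$. A $\mathcal G$-torsor $E$ is *toral* if the twisted group ${}^E\mathcal G$ has a maximal torus. The classes of toral torsors form a subset $H^1_{\rm toral}(R,\mathcal G)$ of $H^1(R,\mathcal G)$.

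We prove the two main theorems of [CGP14] at full strength.

**Theorem A** (conjugacy, [CGP14, Theorem 12.1]). *Let $\mathcal G$ be a loop reductive $R$-group. There is exactly one $\mathcal G(R)$-conjugacy class of*

(a) *pairs $(\mathcal L,\mathcal P)$, where $\mathcal P$ is a minimal parabolic subgroup of $\mathcal G$ and $\mathcal L$ is a Levi subgroup of $\mathcal P$ that is loop reductive;*

(b) *maximal split tori $\mathcal S\subset\mathcal G$ such that $Z_{\mathcal G}(\mathcal S)$ is loop reductive.*

**Theorem B** (acyclicity, [CGP14, Theorem 14.1]). *For every loop reductive $R$-group $\mathcal G$, the map $H^1_{\rm toral}(R,\mathcal G)\to H^1(F,\mathcal G)$ is bijective.*

In §7 we also recover the conjugacy theorem for multiloop Lie algebras.

### Previous work

Torsors under constant groups were classified in [CGP12] for $n=1$. For all $n$, Gille and Pianzola proved acyclicity for loop torsors under constant groups, using Bruhat–Tits theory [GP, Theorem 8.1].

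The proof of Theorems A and B in [CGP14] starts from that theorem. It also takes from [GP] the equivalence of "loop" and "toral", the comparison of isotropy over $R$ and $F$, a uniqueness statement for fixed points in buildings, and a Witt–Tits decomposition. It then proves two density theorems for $\mathcal G(F)$. These rest on an induction on $n$ and on a study of pro-unipotent radicals of parahoric subgroups by Greenberg functors. Acyclicity follows by dévissage through the automorphism group, the adjoint group and the centre, first for irreducible groups and then in general.

That is the simplest proof I know of in this generality. Later papers apply the theorems [CGP17], or extend the theory of loop torsors to positive characteristic and to other groups and base rings [Gi, CGP25, Of]. Rapinchuk, Rapinchuk and Roy [RRR] recently gave a new proof for $\mathrm{PGL}_2$ and $n=1$, using a product of Bruhat–Tits trees.

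### What is new

The proof is new; the statements are not. It uses none of the results just listed. It needs no buildings, parahoric subgroups or density theorems, no induction on $n$, and no dévissage of cohomology sets. Its inputs are the Galois theory of $R$ and $F$ and the textbook facts in §2.1.

The main step is Proposition 3. A trivialization over $F$ of a constant cocycle can be moved into the centralizer of a maximal split torus. There, eigenvalues force it to be integral up to a central monomial factor. Taking its constant term gives a trivialization over $R$. Characteristic $0$ is essential to the argument.

Several ideas are borrowed. Reducing to the normalizer of a torus and to the anisotropic kernel, and deducing conjugacy from the triviality of a torsor, follow [CGP12, GP, CGP14]. The graded Jacobson–Morozov argument goes back to Vinberg [Vi]. Lemma 2 is a form of the Borel–Mostow theorem [BM], which we prove directly. The eigenvalue formula is an analogue of the formula for the valuation on a division algebra over a henselian field. Eigenvalues also underlie Prasad's elementary proof that anisotropic groups are bounded [Pr].

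## 2. Preliminaries

### 2.1. Standard facts

**(F1)** (Jacobson–Morozov; [Bou, VIII, §11, no. 2].) In a semisimple Lie algebra over a field of characteristic $0$, every nonzero nilpotent $e$ belongs to an $\mathfrak{sl}_2$-triple $(e,h,f)$. One may take for $h$ any element of the image of $\operatorname{ad}e$ with $[h,e]=2e$.

**(F2)** ([Bor, §§18, 20].) A reductive group $H$ over a field $K$ has a maximal torus defined over $K$. Its maximal split tori are $H(K)$-conjugate. So are the pairs formed by a minimal parabolic $K$-subgroup and a Levi $K$-subgroup of it. A parabolic subgroup having the centralizer of a maximal split torus as a Levi subgroup is minimal.

The next two facts concern a reductive group scheme $\mathcal G$ over a connected base.

**(F3)** ([SGA3, IX, XII].) Any two maximal tori of $\mathcal G$ are étale-locally conjugate. The image of a homomorphism from a split torus to $\mathcal G$ is a split subtorus. In particular, two commuting split subtori generate a split subtorus.

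**(F4)** ([SGA3, XXVI, §§1, 3, 6].) The centralizer of a split torus is a Levi subgroup of a parabolic subgroup. Let $\mathcal P$ be a parabolic subgroup with Levi subgroup $\mathcal L$. Then:

- $\mathcal P$ is minimal if and only if $\mathcal L$ has no proper parabolic subgroup;
- the stabilizer of the pair $(\mathcal L,\mathcal P)$ is $\mathcal L$;
- two such pairs that are conjugate at one geometric point have the same type, and so are étale-locally conjugate.

Since $R\subset F$, an inclusion between $R$-flat closed subschemes of $\mathcal G$ can be checked over $F$. Thus a split torus that is maximal split over $F$ is so over $R$. Likewise, a parabolic subgroup that is minimal over $F$ is minimal over $R$.

### 2.2. Series

Taking unions over finite extensions $k'/k$ and integers $m\ge1$, put
$$\bar R=\bigcup k'[t_1^{\pm1/m},\dots,t_n^{\pm1/m}]=\bigoplus_{q\in\mathbb Q^n}\bar k\,t^q,\qquad \bar F=\bigcup k'((t_1^{1/m}))\cdots((t_n^{1/m})).$$
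By Puiseux's theorem, $\bar F=F\otimes_R\bar R$ is an algebraic closure of $F$. The scheme $\operatorname{Spec}\bar R$ is the universal cover of the torus $\operatorname{Spec}R$ (see, for example, [GP, §2.3]). Hence
$$\Gamma:=\pi_1(R)=\operatorname{Gal}(\bar R/R)=\operatorname{Gal}(\bar F/F).$$
This group acts on series term by term and preserves each line $\bar k\,t^q$. We have $\bar R^\times=\bar k^\times t^{\mathbb Q^n}$ and $\operatorname{Pic}\bar R=0$.

Order $\mathbb Q^n$ lexicographically, comparing last coordinates first. If $V$ is a finite-dimensional $\bar k$-space, every nonzero $y\in V\otimes_{\bar k}\bar F$ has a leading term:
$$y=y_0t^q+(\text{terms of higher exponent}),\qquad 0\ne y_0\in V.$$
Put $v(y)=q$ and $v(0)=\infty$. On $\bar F$, this is a valuation. Its valuation ring $O$ is integrally closed, and $\bar F^\times=t^{\mathbb Q^n}O^\times$. Taking the constant term is a $\Gamma$-equivariant $\bar k$-algebra homomorphism $O\to\bar k$.

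### 2.3. Loop data

A *loop datum* is a reductive $\bar k$-group $G$ with a continuous action of $\Gamma$ that is semilinear with respect to $\Gamma\to\operatorname{Gal}(\bar k/k)$. Continuity means that every function on $G$ has an open stabilizer. If we write $G=\mathbf H_{\bar k}$ with $\mathbf H$ split over $k$, such an action is the same as a continuous cocycle $\Gamma\to\operatorname{Aut}(\mathbf H)(\bar k)$.

So the loop reductive groups are exactly the groups $\mathcal G$ obtained by Galois descent from $G\times_{\bar k}\bar R$, for a loop datum $G$. We have $\mathcal G(\bar R)=G(\bar R)$ and $\mathcal G(\bar F)=G(\bar F)$, compatibly with $\Gamma$. Closed $\Gamma$-stable subgroups $S,L,\dots$ of $G$ descend to subgroups $\mathcal S,\mathcal L,\dots$ of $\mathcal G$.

A *constant cocycle* is a continuous cocycle $a:\Gamma\to G(\bar k)$. It defines a $\mathcal G$-torsor $E$ over $R$. It also defines a loop datum ${}_aG$, with action $\operatorname{Int}(a_\sigma)\circ\sigma$, which descends to ${}^E\mathcal G$.

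Let $\mathfrak g=\operatorname{Lie}G$. Call $x\in\mathfrak g$ *homogeneous* if $xt^q$ is $\Gamma$-fixed for some $q\in\mathbb Q^n$. The line $\bar kx$ is then $\Gamma$-stable. We use two properties.

**(H1)** Every term of an element of $\operatorname{Lie}\mathcal G_F=(\mathfrak g\otimes\bar F)^\Gamma$ is $\Gamma$-fixed. In particular, its coefficients are homogeneous.

**(H2)** Every $\Gamma$-stable $\bar k$-subspace $V\subset\mathfrak g$ is spanned by homogeneous elements.

The first holds because $\Gamma$ acts term by term. For the second, Galois descent shows that the $\bar R$-module $V\otimes\bar R$ is generated by its $\Gamma$-fixed elements, so their coefficients span $V$.

## 3. The anisotropic kernel

Let $G$ be a loop datum. Call a subtorus *$\Gamma$-split* if it is $\Gamma$-stable and all its cocharacters are $\Gamma$-fixed. Such a torus descends to a split $R$-torus.

Choose a maximal $\Gamma$-split torus $S\subset G$, and put
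$$L=Z_G(S),\qquad Z=Z(L)^\circ,\qquad D=[L,L],\qquad \mathfrak d=\operatorname{Lie}D.$$
A $\Gamma$-fixed cocharacter of $L$ generates, together with $S$, a $\Gamma$-split torus. By maximality,
$$\text{every $\Gamma$-fixed cocharacter of $L$ factors through $S$.}\tag{1}$$
In §§3–4, $\operatorname{ad}$ denotes the adjoint action on the semisimple Lie algebra $\mathfrak d$ or its scalar extensions.

**Lemma 1.**

(i) *No nonzero homogeneous element of $\mathfrak d$ is nilpotent.*

(ii) *For every nonzero $y\in(\mathfrak d\otimes\bar F)^\Gamma$,*
$$v(y)=\min\{v(\lambda):\lambda\text{ is an eigenvalue of }\operatorname{ad}y\}.$$

(iii) *$\mathcal S_F$ is a maximal split torus of $\mathcal G_F$.*

*Proof.* (i) Suppose that $0\ne e\in\mathfrak d$ is nilpotent and $et^q$ is $\Gamma$-fixed. By (F1) there is an $\mathfrak{sl}_2$-triple $(et^q,h',f')$ in $\operatorname{Lie}\mathcal D_F$. Let $h$ be the coefficient of $t^0$ in $h'$, and let $f$ be the coefficient of $t^{-q}$ in $f'$. Then $h$ is $\Gamma$-fixed by (H1). Comparing coefficients gives
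$$[h,e]=2e,\qquad h=[e,f].$$
By (F1), $e$ and $h$ belong to an $\mathfrak{sl}_2$-triple in $\mathfrak d$. This triple integrates to a homomorphism $\mathrm{SL}_2\to D$, so $h=d\nu(1)$ for a cocharacter $\nu$ of $D$. A cocharacter is determined by its differential, so $\nu$ is $\Gamma$-fixed. By (1) it is central in $L$, which contradicts $[h,e]=2e$.

(ii) Let $y_0t^q$ be the leading term of $y$. By (H1) and (i), $y_0$ is not nilpotent. The matrix of $\operatorname{ad}(t^{-q}y)$ has entries in $O$ and constant term $\operatorname{ad}y_0$. Its eigenvalues therefore lie in $O$, and their constant terms are the eigenvalues of $\operatorname{ad}y_0$. So at least one of them is a unit.

(iii) Let $S'\supset\mathcal S_F$ be a split $F$-torus of $\mathcal G_F$. It lies in $\mathcal L_F$, so it acts on $\operatorname{Lie}\mathcal D_F$. A vector of nonzero weight is nilpotent, and hence zero by (ii). Thus $S'$ acts trivially, and $S'\subset\mathcal Z_F$. Since $Z$ has the same cocharacters over $\bar k$ and over $\bar F$, the cocharacters of $S'$ are $\Gamma$-fixed cocharacters of $Z$. By (1), $S'=\mathcal S_F$. ∎

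**Lemma 2.** *$G$ has a $\Gamma$-stable maximal torus containing $S$. In particular, every loop reductive group has a maximal torus.*

*Proof.* Let $x\in\mathfrak d$ have Jordan decomposition $x_s+x_n$, and suppose $xt^q$ is $\Gamma$-fixed. By uniqueness of the Jordan decomposition, $x_nt^q$ is $\Gamma$-fixed. So $x_n=0$ by Lemma 1(i). Thus all homogeneous elements of $\mathfrak d$ are semisimple.

Let $\mathfrak a$ be maximal among the $\Gamma$-stable abelian subalgebras of $\mathfrak d$. If a homogeneous $x\in\mathfrak d$ centralizes $\mathfrak a$, then $\mathfrak a+\bar kx$ is $\Gamma$-stable and abelian, so $x\in\mathfrak a$. By (H2), $\mathfrak a$ is therefore its own centralizer. Also by (H2), it is spanned by commuting semisimple elements. Hence it is a Cartan subalgebra of $\mathfrak d$, and $Z_L(\mathfrak a)^\circ$ is the required torus. ∎

## 4. From series to Laurent polynomials

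**Proposition 3.** *Let $G$ be a loop datum and $b$ a constant cocycle. If $b_\sigma=g^{-1}\sigma(g)$ for some $g\in G(\bar F)$ and all $\sigma\in\Gamma$, then the same holds for some $g\in G(\bar R)$.*

*Proof.* Keep the notation of §3. The hypothesis implies that $\operatorname{Int}(g)$ is a $\Gamma$-equivariant isomorphism $({}_bG)_{\bar F}\to G_{\bar F}$.

We may multiply $g$ on the left by an element of $\mathcal G(F)$, which does not change $b$. We may also multiply it on the right by an element of $G(\bar k)$, which does not change the class of $b$ in $H^1(\Gamma,G(\bar k))$.

*Step 1: we may assume $g\in L(\bar F)$.* Let $S'$ be a maximal $\Gamma$-split torus of ${}_bG$. By Lemma 1(iii), applied to ${}_bG$ and to $G$, both $gS'_{\bar F}g^{-1}$ and $S_{\bar F}$ come from maximal split tori of $\mathcal G_F$. By (F2), after a left multiplication we may assume that they are equal.

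The isomorphism $S'_{\bar F}\to S_{\bar F}$ induced by $g$ is defined over $\bar k$, as is every homomorphism between these tori. The elements of $G$ inducing this isomorphism form a closed $\bar k$-subscheme. It has the $\bar F$-point $g$, so it has a $\bar k$-point $c$. Replace $g$ by $gc^{-1}$. Now $g\in L(\bar F)$, and hence $b_\sigma\in L(\bar k)$.

*Step 2: $g\in Z(\bar R)\,L(O)$.* The subspace $\mathfrak d$ is now also stable under the action twisted by $b$. Let $0\neq x\in\mathfrak d$ be such that $xt^q$ is fixed by the twisted action. Then
$$y=\operatorname{Ad}(g)(xt^q)\in\mathfrak d\otimes\bar F$$
is fixed by the original action. The eigenvalues of $\operatorname{ad}y$ are those of $t^q\operatorname{ad}x$, so they lie in $\bar k\,t^q$. Lemma 1(ii) gives $v(y)=q$. Hence $\operatorname{Ad}(g)x\in\mathfrak d\otimes O$. By (H2) such elements $x$ span $\mathfrak d$, so the matrix of $\operatorname{Ad}(g)$ on $\mathfrak d$ has entries in $O$.

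Write $g=z'g'$ with $z'\in Z(\bar F)$ and $g'\in D(\bar F)$. The morphism $\operatorname{Ad}:D\to\operatorname{End}(\mathfrak d)$ is finite, since it is an isogeny onto a closed subgroup of $\mathrm{SL}(\mathfrak d)$. So the coordinates of $g'$ are integral over $O$, and $g'\in D(O)$. Also $Z(\bar F)=Z(\bar R)Z(O)$, because $\bar F^\times=t^{\mathbb Q^n}O^\times$. Thus
$$g=zu,\qquad z\in Z(\bar R),\quad u\in L(O).$$

*Step 3: take constant terms.* Since $\Gamma$ acts trivially on $\bar R^\times/\bar k^\times$, the element $z^{-1}\sigma(z)$ lies in $Z(\bar k)$. So
$$b_\sigma=u^{-1}\cdot z^{-1}\sigma(z)\cdot\sigma(u)$$
is an identity in $L(O)$ whose left side and middle factor are constant. Let $u_0\in L(\bar k)$ be the constant term of $u$. Applying $L(O)\to L(\bar k)$ gives
$$b_\sigma=u_0^{-1}\cdot z^{-1}\sigma(z)\cdot\sigma(u_0)=(zu_0)^{-1}\sigma(zu_0),$$
and $zu_0\in G(\bar R)$. ∎

## 5. Proof of Theorem B

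Let $\mathcal G$ come from the loop datum $G$.

**Lemma 4.** *Let $A$ be $R$ or $F$. Every toral $\mathcal G$-torsor $E$ over $A$ is defined by a constant cocycle.*

*Proof.* By Lemma 2, choose a $\Gamma$-stable maximal torus $T\subset G$, and let $N$ be its normalizer. Let $\mathcal T'$ be a maximal torus of ${}^E\mathcal G$. Each local section of $E$ identifies $\mathcal G$ with ${}^E\mathcal G$. By (F3), the sections that identify $\mathcal T$ with $\mathcal T'$ form an $\mathcal N$-torsor $E'\subset E$.

The quotient $E'/\mathcal T$ is finite étale over $A$, so it has an $\bar A$-point. This point lifts to $E'$, because $T_{\bar A}$ is split and $\operatorname{Pic}\bar A=0$. So $E$ is defined by a continuous cocycle $a:\Gamma\to N(\bar A)$.

As $\bar A$ is a domain, $N(\bar A)=T(\bar A)N(\bar k)$. Hence the coset space
$$V=N(\bar A)/N(\bar k)=T(\bar A)/T(\bar k)\cong(\bar A^\times/\bar k^\times)^{\dim T}$$
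is an abelian group. It is a $\mathbb Q$-vector space, since $\bar A^\times/\bar k^\times$ is divisible and torsion-free.

On $V$, the group $T(\bar A)$ acts by translations, while $N(\bar k)$ and $\Gamma$ act linearly. So $x\mapsto a_\sigma\sigma(x)$ is an affine action of $\Gamma$ on $V$. Its orbits are finite by continuity, and the barycentre of an orbit is a fixed point $wN(\bar k)$. This says that $w^{-1}a_\sigma\sigma(w)\in N(\bar k)$ for all $\sigma$. ∎

*Surjectivity.* Every torsor over $F$ is toral by (F2), so by Lemma 4 it is defined by a constant cocycle $a$. The $R$-torsor defined by $a$ is toral, by Lemma 2 applied to ${}_aG$.

*Injectivity.* By Lemma 4, two toral $R$-torsors are defined by constant cocycles $a$ and $a'$. If they are isomorphic over $F$, then $a'_\sigma=g^{-1}a_\sigma\sigma(g)$ for some $g\in G(\bar F)$. Equivalently,
$$a'_\sigma a_\sigma^{-1}=g^{-1}\cdot a_\sigma\sigma(g)a_\sigma^{-1}.$$
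Apply Proposition 3 to the loop datum ${}_aG$ and its constant cocycle $a'_\sigma a_\sigma^{-1}$. It shows that $g$ can be taken in $G(\bar R)$. So the torsors are isomorphic over $R$. ∎

## 6. Proof of Theorem A

*Existence.* Take $S$ and $L$ as in §3. The group $\mathcal L=Z_{\mathcal G}(\mathcal S)$ is loop reductive, since it comes from the loop datum $L$. By (F4) it is a Levi subgroup of a parabolic subgroup $\mathcal P$. By Lemma 1(iii) and (F2), $\mathcal S$ is maximal split and $\mathcal P$ is minimal over $F$, hence also over $R$. This proves existence in (a) and (b). It also proves:

> $(*)$ Every loop reductive group has a split torus that is maximal split over $F$, and a parabolic subgroup that is minimal over $F$.

*Uniqueness in (a).* Let $(\mathcal M,\mathcal Q)$ be another pair as in (a). By (F4), $\mathcal M$ has no proper parabolic subgroup. By $(*)$ applied to $\mathcal M$, neither has $\mathcal M_F$. So $\mathcal Q_F$ is minimal, and by (F2) the two pairs are conjugate under $\mathcal G(F)$.

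By (F4), the transporter
$$E=\{g\in\mathcal G:\ g\mathcal Lg^{-1}=\mathcal M,\ \ g\mathcal Pg^{-1}=\mathcal Q\}$$
is a right $\mathcal L$-torsor and a left $\mathcal M$-torsor over $R$. Thus ${}^E\mathcal L\cong\mathcal M$. By Lemma 2, both $E$ and the trivial $\mathcal L$-torsor are toral. Since $E(F)\ne\emptyset$, Theorem B for $\mathcal L$ gives $E(R)\ne\emptyset$.

*Uniqueness in (b).* Let $\mathcal S'$ be a maximal split torus such that $\mathcal M=Z_{\mathcal G}(\mathcal S')$ is loop reductive. By $(*)$, $\mathcal M$ contains a split torus $\mathcal S''$ that becomes maximal split in $\mathcal M_F$. It commutes with $\mathcal S'$, so $\mathcal S''\subset\mathcal S'$ by (F3) and maximality. Hence $\mathcal S'_F$ is maximal split in its centralizer $\mathcal M_F$, and therefore in $\mathcal G_F$.

By (F4) and (F2), $\mathcal M$ is a Levi subgroup of a parabolic subgroup that is minimal over $F$, and so over $R$. By (a), after conjugating by $\mathcal G(R)$ we may assume $\mathcal M=\mathcal L$. Then $\mathcal S$ and $\mathcal S'$ are commuting maximal split tori, so they are equal by (F3). ∎

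## 7. Lie algebras

For completeness we derive the application to Lie algebras, again without using [CGP14].

Let $\mathcal G$ be a semisimple $R$-group. A $k$-subalgebra of $\operatorname{Lie}\mathcal G$ is *AD* if each of its elements is ad-diagonalizable on $\operatorname{Lie}\mathcal G$ over $k$. A *MAD* is a maximal AD subalgebra. For a split torus $\mathcal S\subset\mathcal G$ with cocharacter lattice $X_*(\mathcal S)$, the weight decomposition shows that
$$\mathfrak m(\mathcal S)=X_*(\mathcal S)\otimes_{\mathbb Z}k\subset\operatorname{Lie}\mathcal S$$
is AD.

**Proposition 5** (cf. [CGP14, Theorem 7.1]). *The map $\mathcal S\mapsto\mathfrak m(\mathcal S)$ is a $\mathcal G(R)$-equivariant bijection from maximal split tori to MADs.*

*Proof.* The space $\mathfrak m(\mathcal S)$ spans $\operatorname{Lie}\mathcal S$ over $R$, and inclusions of tori over $F$ are detected by their Lie algebras. So $\mathfrak m(\mathcal S)\subset\mathfrak m(\mathcal S')$ if and only if $\mathcal S\subset\mathcal S'$. It therefore suffices to show that every AD subalgebra $\mathfrak m$ lies in some $\mathfrak m(\mathcal S)$.

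If $x,y\in\mathfrak m$ and $[x,y]=\lambda y$, then $(\operatorname{ad}y)^2x=0$, so $[y,x]=0$. Since $\operatorname{ad}x$ is diagonalizable on $\mathfrak m$, it follows that $\mathfrak m$ is abelian. The eigenspaces of its elements are $R$-submodules of a projective module of finite rank. Hence $\operatorname{Lie}\mathcal G$ is a finite direct sum of weight spaces for $\mathfrak m$.

The weights generate a lattice $\Lambda\subset\mathfrak m^*$. Let $\mathcal T$ be the split torus with character group $\Lambda$. The grading by $\Lambda$ defines a homomorphism
$$\varphi:\mathcal T\to\operatorname{Aut}(\operatorname{Lie}\mathcal G)^\circ=\mathcal G^{\rm ad}.$$
The pullback of $\mathcal G\to\mathcal G^{\rm ad}$ along $\varphi$ is commutative, because its commutator pairing maps the connected scheme $\mathcal T\times\mathcal T$ to the finite étale centre of $\mathcal G$. If $m$ is the order of that centre, the $m$-th power map of the pullback factors through $\mathcal T$. This gives a lift $\rho:\mathcal T\to\mathcal G$ of $\varphi^m$.

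For $x\in\mathfrak m$, define $\xi\in\operatorname{Hom}(\Lambda,k)=X_*(\mathcal T)\otimes k$ by $\xi(\alpha)=\alpha(x)/m$. Then $d\rho(\xi)$ and $x$ have the same adjoint action, so they are equal. Thus $\mathfrak m\subset\mathfrak m(\rho(\mathcal T))$. ∎

Now let $k=\bar k$, and let $G$ be a semisimple loop datum. Then $\operatorname{Lie}\mathcal G=(\mathfrak g\otimes\bar R)^\Gamma$ is a multiloop algebra, and every multiloop algebra based on $\mathfrak g$ arises this way with $G$ simply connected. A *Borel–Mostow MAD* is a MAD of the form $(\operatorname{Lie}T)^\Gamma$, where $T$ is a $\Gamma$-stable maximal torus of $G$.

**Corollary 6** ([CGP14, §13]). *Borel–Mostow MADs exist, and any two are conjugate under $\mathcal G(R)$.*

*Proof.* We have $(\operatorname{Lie}T)^\Gamma=X_*(T)^\Gamma\otimes k=\mathfrak m(\mathcal S_T)$, where $S_T$ is the largest $\Gamma$-split subtorus of $T$. For the torus $T$ of Lemma 2 we have $S_T=S$, which gives a MAD by Lemma 1(iii) and Proposition 5.

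For any $T$, the centralizer of $\mathcal S_T$ comes from the loop datum $Z_G(S_T)$, so it is loop reductive. Conjugacy now follows from Proposition 5 and Theorem A(b). ∎
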